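\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{MAIN}{Theorem}
\renewcommand{\theMAIN}{\Alph{MAIN}}
\newtheorem{MAINCOR}[MAIN]{Corollary}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\newcommand{\G}{\Gamma}
\newcommand{\El}{E_\ell}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
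\newcommand{\sm}{\setminus}
\newcommand{\Pcc}{\overline{\PMap_c(\G)}}

\title{Coarse and Strong Boundedness of Mapping Class Groups\\ of Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domat--Hoganson--Kwak determined when the pure mapping class group of a locally finite, infinite graph is coarsely bounded. We extend their classification to the full mapping class group and to every closed group in between. The answer is given in terms of the action on the space of ends and needs no hypothesis on the graph. We also classify when these groups are strongly bounded, that is, bounded as abstract groups.

The main tool is that every length function on the closure of the compactly supported mapping classes, continuous or not, is bounded near the identity. The two kinds of boundedness agree for pure mapping class groups. They also agree for full mapping class groups of infinite rank graphs with countable or stable end space, where we give explicit topological criteria. They do not agree in general.
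\end{abstract}

\section{Introduction}

Let $\G$ be a connected, locally finite, infinite graph. Algom-Kfir--Bestvina \cite{AB} introduced the group $\Map(\G)$ of proper homotopy equivalences of $\G$, up to proper homotopy, as an infinite-type counterpart of $\Out(F_n)$. This group is Polish, so it has a coarse geometry in the sense of Rosendal \cite{Ros}, and one first wants to know when that geometry is trivial. A Polish group is \textbf{coarsely bounded (CB)} if all of its continuous length functions are bounded. A group is \textbf{strongly bounded (SB)} if all of its length functions are bounded \cite{Ber,Cor}. Equivalently, every isometric action of the abstract group has bounded orbits.

Write $E$ for the space of ends of $\G$, and $\El$ for the closed subset of ends accumulated by loops. There is an exact sequence
\[
1\longrightarrow \PMap(\G)\longrightarrow \Map(\G)\longrightarrow \Homeo(E,\El)\longrightarrow 1 .
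\]
Domat--Hoganson--Kwak \cite[Theorem A]{DHK} proved that $\PMap(\G)$ is CB in exactly three cases: $\G$ is a tree; $\G$ has rank one and one end; or $|\El|=1$ and $E\sm\El$ is discrete. They later classified the CB-generated pure groups \cite{DHK2}. For the full group, \cite[Corollary B]{DHK} covers the third case above and the graphs with finitely many ends. Udall \cite[Section 8.3]{Uda} raised the problem of finding a version for $\Map(\G)$ of the results of Mann--Rafi \cite{MR} on surfaces, and suggested that self-similar end spaces should give CB groups. Klein \cite{Kle} has studied self-similar and stable graphs, and flux homomorphisms, in connection with dense conjugacy classes. For trees with countably many ends the CB classification is due to Branman--Domat--Hoganson--Lyman \cite{BDHL}.

We treat all graphs, and the pure and full groups together. For a closed subgroup $H\le\Homeo(E,\El)$, let $\Map_H(\G)$ be its preimage in $\Map(\G)$.

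\begin{MAIN}\label{thm:A}
The group $\Map_H(\G)$ is CB if and only if one of the following holds.
\begin{enumerate}
\item $\G$ has rank zero and $H$ is CB.
\item $\G$ has rank one and one end.
\item $\G$ has infinite rank, $H$ is CB, and both of the following hold:
\begin{itemize}
\item[\textup{(F)}] the only clopen subsets of $\El$ with finite $H$-orbit are $\emptyset$ and $\El$;
\item[\textup{(W)}] for each neighborhood $U$ of $\El$ in $E$, there are a finite set $Z\subset E$ and an integer $n$ such that every compact subset of $E\sm Z$ is covered by $n$ translates of $U$ under $H$.
\end{itemize}
\end{enumerate}
\end{MAIN}

Condition (F) controls the flux of loops between ends, and (W) controls word maps. For trivial $H$ they say that $|\El|=1$ and that $E\sm\El$ is discrete, so we recover \cite[Theorem A]{DHK}.

Next we drop continuity. Let $\cM$ be the abelian group of finitely additive, $\Z$-valued measures of total mass zero on the clopen subsets of $\El$.

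\begin{MAIN}\label{thm:B}
The group $\Map_H(\G)$ is SB if and only if one of the following holds.
\begin{enumerate}
\item $\G$ has rank zero and $H$ is SB.
\item $\G$ has rank one and one end.
\item $\G$ has infinite rank, $H$ is SB, \textup{(W)} holds, and
\begin{itemize}
\item[\textup{(F$^*$)}] every $H$-invariant length function on $\cM$ is bounded.
\end{itemize}
\end{enumerate}
\end{MAIN}

Since $\cM=0$ when $|\El|=1$, every CB group in the classification of \cite{DHK} is bounded as an abstract group.

\begin{MAINCOR}\label{cor:C}
$\PMap(\G)$ is SB if and only if it is CB.
\end{MAINCOR}

Surfaces behave differently. The mapping class group of the Loch Ness Monster surface is CB \cite{MR}, but it is not SB, by work of Domat--Dickmann \cite{Dom}; see \cite{Vla} for a discussion and for surfaces whose groups are SB. Corollary \ref{cor:C} is closer to Tolstykh's theorem that $\Aut(F_\infty)$ has Bergman's property \cite{Tol}.

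Theorem \ref{thm:B} rests on the next result, which applies to unbounded groups as well. Here $\PMap_c(\G)$ is the group of compactly supported mapping classes.

\begin{MAIN}\label{thm:D}
For every $\G$, every length function on $\Pcc$ is bounded on a neighborhood of the identity. In particular, the CB subsets of this group are exactly its SB subsets. Each of these two statements holds for $\PMap(\G)$ if and only if $\El$ is finite.
\end{MAIN}

Thus when $\El$ is finite, the coarse geometry of $\PMap(\G)$ studied in \cite{DHK,DHK2} depends only on the abstract group.

Finally, we make the criteria explicit for the full group $\Map(\G)$. Homeomorphisms between subsets of $E$ are always required to respect $\El$, and a \textbf{copy} of a clopen set $A$ is a clopen set homeomorphic to $A$. A point $x\in A$ is a \textbf{top} of $A$ if every neighborhood of $x$ contains a copy of $A$. Following Mann--Rafi, $A$ is \textbf{self-similar} if it has a top, and $E$ is \textbf{stable} if every end is a top of one of its clopen neighborhoods. We call $A$ \textbf{doubling} if it has more than one top.

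A stable $E$ has a clopen partition $E=A_1\sqcup\dots\sqcup A_r$ into self-similar sets; fix one with $r$ minimal. For $I\subset\{1,\dots,r\}$ put $A_I=\bigcup_{i\in I}A_i$. Let $\Omega_I$ be the set of ends that are not tops of any $A_i$ and whose $\Homeo(E,\El)$-orbit meets both $A_I$ and $E\sm A_I$.

\begin{MAIN}\label{thm:E}
Let $\G$ have infinite rank.
\begin{enumerate}
\item If $E$ becomes self-similar after deleting finitely many isolated points of $E\sm\El$, then $\Map(\G)$ is SB. If $E$ is countable, then in all other cases $\Map(\G)$ is not CB.
\item If $E$ is stable, then $\Map(\G)$ is CB if and only if it is SB, if and only if the following hold for every $I$:
\begin{enumerate}[(a)]
\item $\Omega_I$ is the union of the translates of finitely many doubling sets;
\item if $A_I$ and $E\sm A_I$ both meet $\El$, then so does $\Omega_I$;
\item if $A_I\supset\El$, then $E\sm(A_I\cup\Omega_I)$ is finite.
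\end{enumerate}
\item There is a graph $\G$ with $E=\El$ for which $\Map(\G)$ is CB but not SB.
\end{enumerate}
\end{MAIN}

Part (1) confirms Udall's suggestion in a stronger form. For general $E$, Theorems \ref{thm:A} and \ref{thm:B} reduce the classification to the space of ends, but we do not give a topological test for the boundedness of $H$ or for (F$^*$). Any such test for $H$ would have to cover the homeomorphism group of an arbitrary second countable Stone space, since these are the mapping class groups of trees.

\section*{Outline}
Section \ref{sec:prelim} describes mapping classes as automorphisms of the fundamental groupoid, and Section \ref{sec:elements} introduces the elements we use. In Section \ref{sec:frag} we break mapping classes into finitely supported pieces. Theorem \ref{thm:D} is proved in Section \ref{sec:local}, Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:class}, and Theorem \ref{thm:E} in Section \ref{sec:ends}.

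\section{Preliminaries}\label{sec:prelim}

\subsection{Length Functions}
A \textbf{length function} on a group $G$ is a map $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(fg)\le\ell(f)+\ell(g)$. Continuity is not assumed. Once $\ell$ is fixed, we call a subset \textbf{bounded} if $\ell$ is bounded on it. A subset is SB if it is bounded for every $\ell$.

By Rosendal's criterion \cite[Proposition 2.15]{Ros}, a subset $S$ of a Polish group is CB if and only if, for each identity neighborhood $V$, we have $S\subset(S_0V)^n$ for some finite set $S_0$ and some $n$. Hence $S$ is CB exactly when it is bounded for every \textbf{locally bounded} $\ell$, meaning every $\ell$ for which some identity neighborhood is bounded. The property CB passes to continuous quotients, and to open subgroups of finite index \cite[Section 2.5]{DHK}.

\subsection{Trunks and Branches}
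Up to proper homotopy equivalence, $\G$ is a tree $T$ with oriented loops attached at some vertices \cite[Section 2]{AB}. Let $X$ be the set of vertices, $\Lambda$ the set of loops, and $F$ the free group on $\Lambda$. Fix a metric $d$ on the compactification $\G\cup E$. When measuring distances we identify a loop with its midpoint, so the accumulation set of $\Lambda$ is $\El$.

A family of sets is \textbf{null} if for each $\epsilon>0$ only finitely many members have diameter greater than $\epsilon$. A locally finite family of finite connected subgraphs is null. Conversely, if $x_j$ leaves every compact set and $d(x_j,y_j)\to0$, then the tree paths from $x_j$ to $y_j$ form a locally finite family. We use both facts without comment.

A \textbf{trunk} is a finite connected subgraph $K$ that contains all loops at its vertices, and whose \textbf{branches}, the closures of the components of $\G\sm K$, are trees or have infinite rank. Trunks exhaust $\G$. Let $\cV_K\le\Map(\G)$ consist of the classes having a representative that is the identity on $K$ and preserves each complementary component. These subgroups form a basis of identity neighborhoods \cite[Section 4]{AB}.

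A set of loops is \textbf{dense} if it accumulates at every point of $\El$.

\begin{LEM}\label{lem:dense}
Let $\El\ne\emptyset$ and let $\Sigma\subset\Lambda$ be dense. Then $\Sigma$ can be partitioned into infinitely many dense sets. Given a family of finite subsets of $\Lambda$ in which each loop occurs finitely often, there are dense sets $D_1,D_2\subset\Sigma$ such that no member of the family meets both.
\end{LEM}
\begin{proof}
Choose the elements of the required sets one at a time, closer and closer to the points of a countable dense subset of $\El$. At each step only finitely many loops are forbidden.
\end{proof}

\subsection{The Fundamental Groupoid}
Let $\Pi$ be the fundamental groupoid of $\G$ with object set $X$. It is free on the edges of $\G$. We write its arrows as $(x,w,y)$, where $x,y$ are the endpoints and the \textbf{label} $w\in F$ records the loops traversed. For a subgraph $Y$, let $\Pi(Y)$ be the subgroupoid generated by $Y$.

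An automorphism $g$ of $\Pi$ is \textbf{proper} if the reduced paths $g(e)$, as $e$ ranges over the edges, form a locally finite family, and the same holds for $g^{-1}$. Proper automorphisms form a group $\cG$. Sending each edge to its image path defines a homomorphism $q\colon\cG\to\Map(\G)$. We use the following subgroups:
\begin{itemize}
\item $\cP$ consists of the elements fixing every vertex;
\item $\cP_c\le\cP$ consists of the elements fixing all but finitely many edges;
\item $\cG_K$ consists of the elements that fix the vertices and edges of the trunk $K$ and map $\Pi(Y)$ onto itself for every branch $Y$.
\end{itemize}
For any subgroup $\cS\le\cG$ we write $\cS_K=\cS\cap\cG_K$. If $K\subset K'$ then $\cG_{K'}\le\cG_K$. An element of $\cP$ is \textbf{supported} on a subgraph $D$ if it preserves $\Pi(D)$ and fixes all other edges.

Each $h\in\Homeo(E,\El)$ extends continuously to a permutation $\sigma$ of $X$ and to a permutation $\pi$ of $\Lambda$. Indeed, go back and forth, sending each vertex or loop to an unused one close to the image of its nearest end. Then $(x,w,y)\mapsto(\sigma x,\pi(w),\sigma y)$ lies in $\cG$ and induces $h$. We call it a \textbf{permutation lift} of $h$. If $h$ preserves the set of ends of each branch of $K$, then working in each branch gives a permutation lift in $\cG_K$.

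\begin{LEM}\label{lem:model}
We have $q(\cG)=\Map(\G)$, $q(\cP)=\PMap(\G)$, $q(\cG_K)=\cV_K$ and $q(\cP_K)=\cV_K\cap\PMap(\G)$.
\end{LEM}
\begin{proof}
Let $f$ be a proper homotopy equivalence with inverse $f'$. Extend its action on $E$ to a permutation $\sigma$ of $X$, taking $\sigma=1$ if $f$ is pure. Slide the images of the vertices along locally finite families of paths, using homotopy extension \cite[Section 2]{AB}, so that $f|_X=\sigma$ and $f'|_X=\sigma^{-1}$. Then $f$ induces an automorphism $g$ of $\Pi$. The automorphism induced by $f'f$ is conjugation by the tracks of the vertices under a proper homotopy. These tracks are locally finite, so that automorphism is proper. Hence $g$ is proper, and tightening paths shows $q(g)=[f]$.

If $f$ fixes $K$ and preserves the complementary components, all of this can be done inside the branches. Then $g$ maps each $\Pi(Y)$ into itself. It commutes with the retraction $\Pi\to\Pi(Y)$, so it maps $\Pi(Y)$ onto itself. Conversely, $q(\cG_K)\subset\cV_K$ because each branch meets $K$ in one of its leaves, and a reduced path cannot pass through a leaf.
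\end{proof}

We pull length functions back along $q$ without changing notation.

\section{Elements of $\Map(\G)$}\label{sec:elements}

\subsection{Maps Fixing the Tree}
Let $\cA\le\cP$ consist of the elements fixing every edge of $T$, and put $\cA_c=\cA\cap\cP_c$. Elements of $\cA$ have the form $(x,w,y)\mapsto(x,\varphi(w),y)$ with $\varphi\in\Aut(F)$, and we identify them with $\varphi$.

Suppose $\{B_j\}$ is a null family of disjoint finite sets of loops, each contained in a branch of $K$. Any choice of automorphisms of the free groups $\langle B_j\rangle$, extended by the identity on the other loops, defines an element of $\cA_K$. We call such an element \textbf{$K$-diagonal}, and \textbf{$K$-diagonal on $\Sigma$} if all the \textbf{blocks} $B_j$ lie in $\Sigma$.

\subsection{Flux and Loop Shifts}
Flux maps and loop shifts were introduced in \cite{DHK}. We need a homological version that is defined on the whole group. Fix a continuous retraction $\rho\colon\Lambda\cup\El\to\El$. For a clopen set $B\subset\El$, let $W_B\subset H_1(\G;\Q)$ be the span of the loops in $\rho^{-1}(B)$. For subspaces $W,W'$ whose intersection has finite codimension in both, put
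\[
[W:W']=\dim W/(W\cap W')-\dim W'/(W\cap W').
\]
By properness, $gW_B$ and $W_{gB}$ are commensurable in this sense. Define the \textbf{flux} of $g\in\cG$ by
\[
\Phi_g(B)=[\,gW_{g^{-1}B}:W_B\,].
\]
When $\El=\emptyset$ we put $\Phi_g=0$. The measure $\Phi_g\in\cM$ depends only on $q(g)$, and additivity of the index gives
\begin{equation}\label{eq:cocycle}
\Phi_{fg}=\Phi_f+f\cdot\Phi_g .
\end{equation}
If $gB=B$, then $\Phi_g(B)=[gW:W]$ for every $W$ commensurable with $W_B$. In particular, if $\El(Y)$ is the set of ends of $\El$ in a branch $Y$ of $K$, then
\begin{equation}\label{eq:branch}
\Phi_g(\El(Y))=[\,gH_1(Y):H_1(Y)\,]\qquad\text{for }g\in\cP\cup\cG_K,
\end{equation}
and this vanishes for $g\in\cG_K$.

Let $\cN$ be the kernel of the homomorphism $\Phi\colon\cP\to\cM$. It contains $\cP_c$, and it is closed in the sense that $\cN=\bigcap_K\cN\cP_K$. It therefore contains all diagonal elements.

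A bi-infinite sequence of distinct loops $a_k$, converging to $\xi_\pm\in\El$ as $k\to\pm\infty$, defines a \textbf{loop shift} $a_k\mapsto a_{k+1}$ in $\cA$. Its flux is $\delta_{\xi_-}-\delta_{\xi_+}$.

\begin{LEM}[cf.\ {\cite[Theorem B]{DHK2}}]\label{lem:onto}
The map $\Phi\colon\cP\to\cM$ is onto.
\end{LEM}
\begin{proof}
Take nested clopen partitions of $\El$, starting with the trivial one, with mesh tending to zero. Choose a point $\xi_B$ in each piece $B$, and let $B^+$ be the piece of the previous level containing $B$. Every $\nu\in\cM$ is the telescoping sum $\sum_B\nu(B)(\delta_{\xi_B}-\delta_{\xi_{B^+}})$. Realize each term by a power of a loop shift. We can choose the sequences of loops to be disjoint and, for $B$ of level $n$, to lie within $1/n$ of $B^+$. The product then lies in $\cA$ and has flux $\nu$.
\end{proof}

\subsection{Word Maps}
The \textbf{labeling} of $g\in\cP$ assigns to each oriented edge $t$ of $T$ the label of $g(t)$. Two elements have the same labeling if and only if they lie in the same coset $g\cA$. Multiplying on the left by $\alpha\in\cA$ applies $\alpha$ to all labels. For $c\colon X\to F$ define
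\[
\beta_c(x,w,y)=(x,\,c(x)^{-1}w\,c(y),\,y).
\]
For a set $S$ of edges of $T$, let $\cP_c(S)$ be the group of elements of $\cP_c$ fixing all edges of $T$ outside $S$.

\begin{LEM}\label{lem:labels}
Any finitely supported labeling is realized by an element of $\cP_c$. This element can be supported on any finite connected subgraph $D$ containing the labeled edges and the loops in their labels. Consequently $\cP_c(S\cup S')=\cP_c(S)\cP_c(S')$.
\end{LEM}
\begin{proof}
Write the labels on $D\cap T$ as $c(x)^{-1}c(y)$, apply $\beta_c$ on $\Pi(D)$, and extend by the identity. For the last claim, given $u\in\cP_c(S\cup S')$, choose $u_1\in\cP_c(S)$ agreeing with $u$ on $S$. Then $u_1^{-1}u\in\cP_c(S')$.
\end{proof}

Suppose $c$ extends to a locally constant function on $X\cup E$ that is trivial on $\El$. Then $\beta_c\in\cP_c$. The class $q(\beta_c)$ depends only on $c|_E$, since a finitely supported $c$ merely slides finitely many vertices around closed paths. For a compact open set $A\subset E\sm\El$, let $R(A)$ be the group of these classes with $c|_E$ trivial outside $A$; compare the group $\mathcal R$ of \cite[Section 3]{AB}.

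For $g\in\cG$ we have $g\beta_cg^{-1}=\beta_{c'}$, where $c'(gx)$ is the label of $g(x,c(x),x)$. Near an end outside $\El$, the map $g$ sends tree paths to tree paths, so $c'$ is again locally constant. Therefore
\begin{equation}\label{eq:R}
q(g)R(A)q(g)^{-1}=R(gA).
\end{equation}

The next lemma shows that one word map generates many others, with the help of $\cA$. It is a simultaneous version of the argument for a single ray in \cite[Section 4.3]{DHK}.

\begin{LEM}[Universal Word Map]\label{lem:zeta}
Let $S$ be a set of edges of $T$. Let $t\mapsto z_t$ be an injection $S\to\Lambda$ such that the smallest connected subgraphs containing $t$ and $z_t$ form a locally finite family. Then there is $\zeta\in\cN$ with the following property. Suppose $g\in\cN$ fixes every $z_t$ and every edge of $T$ outside $S$, and no $z_t$ occurs in its labeling. Then
\[
g=\alpha\,\zeta\,\alpha'\,\zeta^{-1}\qquad\text{for some }\alpha,\alpha'\in\cA\cap\cN .
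\]
If $g\in\cG_K$ and each $t\in S$ lies in a branch of $K$ together with $z_t$, then $\alpha,\alpha'\in\cG_K$. If $S$ is finite and $g\in\cP_c$, then $\alpha,\alpha'\in\cA_c$.
\end{LEM}
\begin{proof}
Orient each $t\in S$, let $x_t$ be its initial vertex, and put $\hat z_t=(x_t,z_t,x_t)$. Replacing each $z_t$ by $\hat z_t$ gives another free basis of $\Pi$. Let $\zeta$ send $t$ to $\hat z_t\,t$ for $t\in S$ and fix the rest of this basis. It is proper by local finiteness. It acts trivially on homology, so $\zeta\in\cN$.

Let $w_t$ be the label of $g(t)$. Let $v_t$ be the label of the image under $g$ of the tree path from $x_t$ to $z_t$. Then $g\zeta(t)$ has label $v_tz_tv_t^{-1}w_t$. Define $\alpha$ by
\[
\alpha(z_t)=v_tz_tv_t^{-1}w_t,
\]
fixing the other loops. Since $v_t$ and $w_t$ involve none of the loops $z_s$, this is an automorphism, with inverse $z_t\mapsto v_t^{-1}z_tw_t^{-1}v_t$. As $g$ is proper, the loops in $v_t$ and $w_t$ lie near $t$, so $\alpha\in\cA$. Removing finitely many $z_t$ from the basis of $W_B$ leaves an $\alpha$-invariant subspace, so $\alpha\in\cN$.

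Now $g\zeta$ and $\alpha\zeta$ have the same labeling, so $\alpha'=\zeta^{-1}\alpha^{-1}g\zeta$ lies in $\cA\cap\cN$. Under the extra hypotheses, $\zeta$ and $\alpha$ lie in $\cG_K$ or in $\cP_c$ respectively, and hence so does $\alpha'$.
\end{proof}

\section{Approximation and Fragmentation}\label{sec:frag}

The following lemma is a form, adapted to the groupoid, of the approximation results in \cite[Section 4.1]{DHK} and \cite{DHK2}.

\begin{LEM}[Approximation]\label{lem:approx}
Let $K$ be a trunk, and let $g\in\cP$ satisfy $\Phi_g(\El(Y))=0$ for every branch $Y$ of $K$. Then there is $u\in\cP_c$ with $u^{-1}g\in\cG_K$. If $g\in\cA$, we can take $u\in\cA_c$.
\end{LEM}
\begin{proof}
Both $g$ and $g^{-1}$ send all but finitely many edges of a branch $Y$ into $Y$. So $g\Pi(Y)$ contains all but finitely many edges of $Y$, and it is generated by those edges together with finitely many further paths. Choose a trunk $D\supset K$ containing $g(K)$ and, for every $Y$, the exceptional edges and the further paths. Then $g\Pi(Y)$ is generated by
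\[
C_Y=g\Pi(Y)\cap\Pi(D)
\]
and the edges of $Y$ outside $D$.

The retraction $r\colon\Pi\to\Pi(D)$ collapsing the branches of $D$ restricts to a retraction $g\Pi(Y)\to C_Y$. Hence $C_Y$ is a connected groupoid on the vertices of $Y\cap D$, and $gH_1(Y)$ is the direct sum of $H_1(C_Y)$ and the span of the loops of $Y$ outside $D$. By \eqref{eq:branch}, the vertex groups of $C_Y$ are free of rank $\rk(Y\cap D)$. So there is an isomorphism $\Pi(Y\cap D)\to C_Y$ fixing the vertices. If $g\in\cA$, then $C_Y$ contains the tree edges of $Y\cap D$, and we choose the isomorphism to fix them.

These isomorphisms, together with $g|_K$, define an endomorphism $u$ of $\Pi(D)$ that fixes the vertices. The subgroupoids $g\Pi(K)$ and $g\Pi(Y)$ generate $\Pi$, so applying $r$ shows that $u$ is onto. Finitely generated free groups are Hopfian, so $u$ is an automorphism. Extend it by the identity. Then $u=g$ on $K$, and $u\Pi(Y)=g\Pi(Y)$ for every $Y$.
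\end{proof}

In particular $\cN=\cP_c\,\cN_K$ for every $K$. It follows that $q(\cN)=\Pcc$, in agreement with \cite[Theorem B]{DHK2}.

A \textbf{block map} is a product of elements of $\cP_c$ supported on the members of a locally finite family of edge-disjoint, finite, connected subgraphs, its \textbf{blocks}. The factors commute, and the product lies in $\cN$. Factoring into two such maps is a standard device for homeomorphism groups; see \cite{LM}.

\begin{LEM}[Fragmentation]\label{lem:frag}
Every $g\in\cN_K$ is a product of two block maps whose blocks lie in branches of $K$. If $g\in\cA$, the two factors can be taken $K$-diagonal.
\end{LEM}
\begin{proof}
We build an exhaustion by trunks $K=K_0\subset K_1\subset\cdots$ and elements $r_n\in\cN_{K_n}$, starting with $r_0=g$. Apply Lemma \ref{lem:approx} to $K_n$ and $r_{n-1}^{\pm1}$ to write
\[
r_{n-1}=u_nr_n\quad(n\text{ odd}),\qquad r_{n-1}=r_nu_n\quad(n\text{ even}),
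\]
with $u_n\in\cP_c$. Then choose $K_{n+1}$ to contain the support of $u_n$. Since $u_n\in\cG_{K_{n-1}}$, it is a block map with blocks $Y\cap K_{n+1}$, where $Y$ ranges over the branches of $K_{n-1}$.

Thus $v=u_1u_3\cdots$ and $w=u_2u_4\cdots$ are block maps. The element $v^{-1}gw^{-1}$ lies in $\cG_{K_n}$ for every $n$, so $g=vw$. If $g\in\cA$, we take every $u_n$ in $\cA$, and then $v$ and $w$ are $K$-diagonal.
\end{proof}

\section{Length Functions near the Identity}\label{sec:local}

In this section we prove Theorem \ref{thm:D}. Fix a length function $\ell$ on $\cN$. If $\G$ has finite rank, then $\cP_K$ is trivial once $K$ contains all the loops. So assume that the rank is infinite.

\subsection{Maps Fixing the Tree}
For $\Sigma\subset\Lambda$, let $P(\Sigma,K)$ be the group of elements of $\cA\cap\cN_K$ that preserve $\langle\Sigma\rangle$ and fix all other loops. The first lemma uses the diagonal argument of Dixon--Neumann--Thomas \cite{DNT}, applied twice as in Rosendal--Solecki \cite{RS}.

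\begin{LEM}\label{lem:comm}
Every dense set $\Sigma$ contains a dense set $\Sigma'$ such that, for some trunk $K$, the set of commutators of elements of $P(\Sigma',K)$ is bounded.
\end{LEM}
\begin{proof}
Fix an exhaustion by trunks $K_n$, partition $\Sigma$ into dense sets $\Sigma_n$, and put $P_n=P(\Sigma_n,K_n)$. The full direct product $\prod_nP_n$ is a subgroup of $\cN$, because its tails lie in $\cG_{K_n}$. For some $n$, every element of $P_n$ is the $n$th coordinate of an element of the product of length at most $n$. Otherwise, choose a counterexample $p_n$ for each $n$; then $\ell\bigl(\prod p_n\bigr)>n$ for all $n$.

Fix this $n$. Partition $\Sigma_n$ into dense sets $\Sigma_{n,m}$, and repeat the argument with the groups $P_{n,m}=P(\Sigma_{n,m},K_{n+m})$, whose product lies in $P_n$. This gives an index $m$. Given $a,b\in P_{n,m}$, choose $\hat a\in\prod_kP_k$ with $n$th coordinate $a$ and length at most $n$. Choose $\hat b\in\prod_kP_{n,k}$ with $m$th coordinate $b$ and length at most $m$. Then $[a,b]=[a,\hat b]=[\hat a,\hat b]$ has length at most $2n+2m$.
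\end{proof}

\begin{LEM}\label{lem:codense}
If $\Lambda\sm\Sigma_0$ is dense, then for some $K$ the elements that are $K$-diagonal on $\Sigma_0$ form a bounded set.
\end{LEM}
\begin{proof}
Apply Lemma \ref{lem:comm} to $\Lambda\sm\Sigma_0$ to get $\Sigma'$ and $K$. Split $\Sigma'$ into dense sets $\Sigma'_1$ and $\Sigma'_2$. By density there is a $K$-diagonal involution $\theta$ exchanging each loop of $\Sigma_0$ outside $K$ with a nearby loop of $\Sigma'_1$. If $\alpha$ is $K$-diagonal on $\Sigma_0$, then $\gamma=\theta\alpha\theta$ is $K$-diagonal on $\Sigma'_1$. As $\theta$ is fixed, it suffices to write $\gamma$ as a commutator in $P(\Sigma',K)$. We use Anderson's trick \cite{And}.

Let $B_{j,0}$, for $j\ge1$, be the blocks of $\gamma$. Choose $\xi_j\in\El$ in the branch containing $B_{j,0}$, with $d(\xi_j,B_{j,0})\to0$. For $k\in\Z\sm\{0\}$ choose disjoint sets $B_{j,k}\subset\Sigma'_2$ in that branch, each identified with $B_{j,0}$ by a bijection and lying within $1/(j+|k|)$ of $\xi_j$.

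Let $p$ act as $\gamma$ on every $B_{j,k}$ with $k\ge0$, and let $s$ carry every $B_{j,k}$ to $B_{j,k+1}$. The element $p$ is $K$-diagonal. The element $s$ is the product of the $K$-diagonal involutions given by $k\mapsto-k$ and $k\mapsto1-k$. So $p,s\in P(\Sigma',K)$, and $\gamma=psp^{-1}s^{-1}$.
\end{proof}

\begin{PROP}\label{prop:A}
For some trunk $K$, the group $\cA\cap\cN_K$ is bounded.
\end{PROP}
\begin{proof}
Partition $\Lambda$ into dense sets $\Lambda_1,\Lambda_2,\Lambda_3$. Choose $K$ so that Lemma \ref{lem:codense} applies to both $\Lambda_1\cup\Lambda_2$ and $\Lambda_2\cup\Lambda_3$. By Lemma \ref{lem:frag} it suffices to bound the $K$-diagonal elements. By Lemma \ref{lem:dense}, each of these is a product of two $K$-diagonal elements, each avoiding a dense subset of $\Lambda_2$.

So let $\alpha$ be $K$-diagonal on $\Lambda\sm D$, where $D\subset\Lambda_2$ is dense. Let $\tau$ be a $K$-diagonal involution exchanging each loop of $\Lambda_1$ outside $K$ with a nearby loop of $D$. Then $\tau$ is $K$-diagonal on $\Lambda_1\cup\Lambda_2$, and $\tau\alpha\tau$ is $K$-diagonal on $\Lambda_2\cup\Lambda_3$. This bounds $\ell(\alpha)$ uniformly.
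\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Take $K$ from Proposition \ref{prop:A}, and an exhaustion by trunks $K_n\supset K$. Suppose that no $\cN_{K_n}$ is bounded. By Lemma \ref{lem:frag} there are block maps $g_n$, with blocks in the branches of $K_n$, such that $\ell(g_n)\to\infty$. We discard blocks containing no loop, since $g_n$ is trivial on them.

The blocks of all the $g_n$ together form a locally finite family. By Lemma \ref{lem:dense} there are dense sets $D_1,D_2$ such that no block meets both. Write each $g_n$ as the product of its factors on the blocks missing $D_1$ and its remaining factors. Keeping one of the two parts and passing to a subsequence, we may assume that all blocks miss one dense set $D$.

Let $S$ be the set of tree edges lying in some block. The blocks form a null family and each contains a loop, so $S$ accumulates only on $\El$. Also, each $t\in S$ lies in a branch of $K$ of infinite rank. We can therefore choose distinct loops $z_t\in D$, each in the same branch of $K$ as $t$, with $d(t,z_t)\to0$. Lemma \ref{lem:zeta} gives a single element $\zeta$ such that
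\[
g_n\in(\cA\cap\cN_K)\,\zeta\,(\cA\cap\cN_K)\,\zeta^{-1}\qquad\text{for all }n.
\]
The set on the right is bounded, which is a contradiction.

So every length function on $\Pcc$ is locally bounded, and hence bounded on CB sets. If $\El$ is finite, then $\Pcc$ is open in $\PMap(\G)$ by \eqref{eq:branch}, and the same conclusions hold for $\PMap(\G)$.

If $\El$ is infinite, choose disjoint pairs of points of $\El$ converging to one end, and loop shifts $p_n\to1$ between the points of these pairs. Their fluxes are linearly independent, so some homomorphism $\psi\colon\cM\to\Q$ has $\psi(\Phi_{p_n})=n$ for all $n$. The length function $|\psi\circ\Phi|$ is unbounded on every identity neighborhood, and on the compact set $\{1,p_1,p_2,\dots\}$.
\end{proof}

\section{The CB and SB Classifications}\label{sec:class}

Throughout this section $G=\Map_H(\G)$.

\subsection{Unbounded Length Functions}
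For $g\in\cG$, choose $c_g\colon X\to F$ with
\[
g(x,1,y)=(gx,\,c_g(x)^{-1}c_g(y),\,gy).
\]
By properness, $c_g$ extends to a locally constant function on $E\sm\El$. Up to left multiplication by a constant, this extension depends only on $q(g)$. Indeed, the tracks of a proper homotopy are locally finite, so those that traverse a loop accumulate only on $\El$. From the definition, for $\xi,\eta\in E\sm\El$,
\begin{equation}\label{eq:level}
\text{if }c_g(\xi)=c_g(\eta),\text{ then}\quad c_{fg}(\xi)=c_{fg}(\eta)\iff c_f(g\xi)=c_f(g\eta).
\end{equation}

\begin{PROP}\label{prop:finite}
Theorems \ref{thm:A} and \ref{thm:B} hold when $\G$ has finite rank.
\end{PROP}
\begin{proof}
In rank zero $G=H$. In rank at least two, $G$ maps onto the infinite, finitely generated group $\Out(F)$ with open kernel, so it is not CB. In rank one with one end, $G\cong\Z/2\Z$. For these facts see \cite[Sections 2.3 and 5]{DHK}.

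In rank one with at least two ends, identify $F$ with $\Z$. Then $c_{fg}=c_f\circ g\pm c_g$ up to a constant, so $\max_Ec_g-\min_Ec_g$ is a length function on $G$. It vanishes near the identity and is unbounded on the classes $q(\beta_c)$.
\end{proof}

From now on the rank is infinite.

\begin{PROP}\label{prop:nec}
If $G$ is CB, then $H$ is CB and \textup{(F)} and \textup{(W)} hold.
\end{PROP}
\begin{proof}
The group $H$ is a continuous quotient of $G$. Suppose a clopen set $B\ne\emptyset,\El$ has finite orbit. By \eqref{eq:cocycle}, $\max_{h\in H}|\Phi_g(hB)|$ is a length function on $G$. It vanishes near the identity by \eqref{eq:branch}, and it is unbounded on the powers of a loop shift. This proves (F).

For (W) we may assume that $U$ is clopen. Let $\lambda(g)$ be the least $n\ge0$ for which there are $h_1,\dots,h_n\in H$ such that $c_g$ takes at most $2^n$ values on
\[
E\sm(\El\cup h_1U\cup\dots\cup h_nU).
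\]
This is finite because $E\sm U$ is compact. By \eqref{eq:level}, $\lambda$ is a length function on $G$: for the product $fg$, use the translates for $g$ together with the images under $g^{-1}$ of the translates for $f$. Choose $K$ so that all ends of its infinite rank branches lie in $U$. For $g\in\cG_K$ the function $c_g$ is constant on $K$ and the tree branches, so $\lambda(g)\le1$. Since $G$ is CB, $\lambda$ is bounded, say by $n$.

Given a clopen partition of $E\sm U$, apply this bound to $\beta_c$, where $c$ takes distinct values on the pieces. We find $n+1$ translates of $U$, including $U$ itself, whose complement is contained in at most $2^n$ of the pieces. Let the mesh tend to zero, and pass to a subsequence along which these pieces converge to a set $Z$ of at most $2^n$ points. A compact subset of $E\sm Z$ eventually misses those pieces, so it is covered by $n+1$ translates of $U$.
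\end{proof}

\subsection{Bounding Finitely Supported Maps}

\begin{LEM}\label{lem:neumann}
Assume \textup{(F)}, and let $L_1,\dots,L_k$ be a clopen partition of $\El$ into nonempty sets. Then there is $h\in H$ such that the intersection graph of the family $L_1,\dots,L_k,hL_1,\dots,hL_k$ is connected.
\end{LEM}
\begin{proof}
Neumann's lemma \cite{Neu} says that if a group acts with all orbits infinite, then every finite set is disjoint from one of its translates. Apply it to the finite set of nonempty proper unions of the $L_i$. For the resulting $h$, no such union is also a union of sets $hL_j$.
\end{proof}

\begin{PROP}\label{prop:fin}
Assume \textup{(F)} and \textup{(W)}. Let $\ell$ be a length function on $G$ such that $\cN_K$ is bounded for some trunk $K$, and every element of $H$ has a lift of length at most some constant $C$. Then $\cP_c$ and $\cN$ are bounded.
\end{PROP}
\begin{proof}
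Since $\cN=\cP_c\,\cN_K$, it is enough to bound $\cP_c$. Let $Y_1,\dots,Y_k$ be the infinite rank branches of $K$, and let $\Lambda_i$ be the set of loops of $Y_i$.

\emph{Step 1: $\cA_c$ is bounded.} For $\Sigma\subset\Lambda$, let $\cA_c(\Sigma)$ consist of the automorphisms of the groups $\langle B\rangle$, for finite $B\subset\Sigma$, extended by the identity. Call $\Sigma$ \emph{good} if $\cA_c(\Sigma)$ is bounded. If $\Sigma$ and $\Sigma'$ are good and have infinite intersection, then $\Sigma\cup\Sigma'$ is good. Indeed, a finitary permutation of $\Sigma'$ conjugates any given element of $\cA_c(\Sigma\cup\Sigma')$ into $\cA_c(\Sigma)$.

Each $\Lambda_i$ is good. Take $h$ from Lemma \ref{lem:neumann} for the sets $L_i=\El(Y_i)$, and let $s$ be a permutation lift of $h$. Conjugating by $s$ shows that each $s\Lambda_j$ is good. The set $\Lambda_i\cap s\Lambda_j$ is infinite whenever $L_i$ meets $hL_j$. By connectivity, $\bigcup_i\Lambda_i$ is good. So is its image under a finitary permutation, and we can choose this image to contain the loops of $K$. Hence $\Lambda$ is good.

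\emph{Step 2: $\cP_c(T\cap Y_i)$ is bounded.} Let $u$ lie in this group. Choose a finitary permutation $\pi\in\cA_c$ moving the loops in its labeling into $Y_i$. By Lemma \ref{lem:labels}, $\pi u$ has the same labeling as an element supported on $Y_i$. So $u\in\cA_c\,\cN_K\,\cA_c$.

\emph{Step 3: $\cP_c(\{t\})$ is bounded for each fixed edge $t$ of $T$.} Fix a loop $z_t$, and take $\zeta$ from Lemma \ref{lem:zeta} with $S=\{t\}$. For $u\in\cP_c(\{t\})$, choose $\pi\in\cA_c$ so that $z_t$ does not occur in the labeling of $\pi u$. Realize that labeling by an element supported away from $z_t$. Lemma \ref{lem:zeta} then gives $u\in\cA_c\,\zeta\,\cA_c\,\zeta^{-1}\cA_c$.

\emph{Step 4: the tree branches.} By Lemma \ref{lem:labels}, it remains to bound $\cP_c(S)$, where $S$ is the set of edges in tree branches. An element of this group lies in $\beta_c\cA_c$ for some $c$ that is locally constant on $X\cup E$ and trivial on $K\cup Y_1\cup\dots\cup Y_k$.

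Let $U$ be the set of ends of the $Y_i$, and take $Z$ and $n$ from (W). After increasing $n$ by one, we may assume $Z\cap U=\emptyset$. For each $z\in Z$ fix an edge $t_z\in S$ that separates $z$ from $K$ and from the rest of $Z$. Let $c_z$ equal $c(z)$ beyond $t_z$ and be trivial elsewhere. Then $\beta_{c_z}\in\cP_c(\{t_z\})$, so by Step 3 we may divide $c$ by the $c_z$ and assume that $c$ is trivial on $Z$.

The support of $c|_E$ is now a compact open subset of $E\sm(Z\cup\El)$. By (W) it has a clopen partition $B_1\sqcup\dots\sqcup B_n$ with $B_j\subset h_jU$ for some $h_j\in H$. Let $b_j$ be a lift of $h_j$ of length at most $C$. By \eqref{eq:R},
\[
q(\beta_c)\in\prod_{j=1}^nR(B_j)=\prod_{j=1}^nb_j\,R(h_j^{-1}B_j)\,b_j^{-1}.
\]
Since $h_j^{-1}B_j\subset U\sm\El$, each element of $R(h_j^{-1}B_j)$ has a representative in $\prod_i\cP_c(T\cap Y_i)$. This set is bounded by Step 2.
\end{proof}

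\subsection{Proofs of the Classifications}
A length function $\ell$ on $G$ induces a length function $\bar\ell$ on $H$, the infimum of $\ell$ over all lifts. If $\bar\ell$ is bounded and $\ell$ is bounded on $\PMap(\G)$, then $\ell$ is bounded.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Propositions \ref{prop:finite} and \ref{prop:nec}, only the sufficiency of (3) remains. Let $\ell$ be bounded on $\cV_K\cap G$. Permutation lifts show that $\bar\ell$ is locally bounded, hence bounded. By Proposition \ref{prop:fin}, $\cP_c$ is bounded.

Keep the notation of Step 1. If $L_i$ and $L_{i'}$ both meet $hL_j$, then there is a loop shift from $L_i$ to $L_{i'}$ in the bounded subgroup $s\cP_Ks^{-1}$. By connectivity, we can choose $k-1$ such shifts whose fluxes, evaluated on $L_1,\dots,L_k$, generate all integer vectors with sum zero. So for any $g\in\cP$ there is a product $p$ of $k-1$ powers of these shifts such that $\Phi_{p^{-1}g}(L_i)=0$ for all $i$. By Lemma \ref{lem:approx}, $g\in p\,\cP_c\,\cP_K$. Hence $\cP$ is bounded.
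\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:finite} we may assume that the rank is infinite. Suppose $G$ is SB. Then $H$ is SB, and (W) holds by Proposition \ref{prop:nec}. If $|\cdot|$ is an $H$-invariant length function on $\cM$, then $g\mapsto|\Phi_g|$ is a length function on $G$ by \eqref{eq:cocycle}. With Lemma \ref{lem:onto} this gives (F$^*$).

Conversely, assume (3), and let $\ell$ be any length function on $G$. Condition (F) holds, since otherwise $\nu\mapsto\max_h|\nu(hB)|$ would violate (F$^*$) for a suitable $B$. As $H$ is SB, its elements have lifts of length at most some $C$. By Theorem \ref{thm:D}, some $\cN_K$ is bounded. So $\cN$ is bounded by Proposition \ref{prop:fin}.

Put $|\nu|=\inf\{\ell(p):p\in\cP,\ \Phi_p=\nu\}$. Conjugating by the short lifts gives $|h\nu|\le|\nu|+2C$ for all $h\in H$. So $\sup_h|h\nu|$ is an $H$-invariant length function on $\cM$, and it is bounded by (F$^*$). Since $\cN$ is the kernel of $\Phi$ on $\cP$, it follows that $\cP$ is bounded, and hence so is $G$.
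\end{proof}

\section{Full Mapping Class Groups: Countable and Stable End Spaces}\label{sec:ends}

In this section $H=\Homeo(E,\El)$, and $H(A)$ is the subgroup supported in $A$. We often use the fact that two disjoint homeomorphic clopen sets can be exchanged by an involution supported on their union.

\subsection{Self-Similar Sets}
The first lemma collects standard facts; compare \cite[Section 4]{MR}.

\begin{LEM}\label{lem:absorb}
Let $x$ be a top of $A$, and let $B\subset A\sm\{x\}$ be compact and open. Then $B$ has a copy in every punctured neighborhood of $x$, and $A\sqcup B\cong A\cong A\sm B$. If $A$ is doubling, then $A\sqcup B\cong A$ for every clopen $B\subset A$.
\end{LEM}
\begin{proof}
Let $\varphi$ map $A$ onto a copy inside a given neighborhood of $x$. If $x\notin\varphi(B)$, we are done. Otherwise $\varphi^{-1}(x)$ is a second top of $A$. Then $\varphi(A)$ contains two disjoint copies of $A$, and one of them misses $x$.

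So $A\sm B$ contains a sequence of disjoint copies of $B$ converging to $x$. Shifting along this sequence gives both homeomorphisms. If $A$ is doubling, then $A$ itself has a copy in $A\sm\{x\}$.
\end{proof}

The next proof follows the arguments of Galvin \cite{Gal} and Bergman \cite{Ber} for symmetric groups. For ordinals of successor limit capacity and degree one, its first assertion is in \cite{Bha}.

\begin{PROP}\label{prop:ss}
If $A$ is self-similar, then $H(A)$ is SB. Moreover, every $H(A)$-invariant length function on the group of measures in $\cM$ supported in $A$ is bounded.
\end{PROP}
\begin{proof}
Fix a top $x$ and put $A^\circ=A\sm\{x\}$, which we may assume is nonempty. The stabilizer of $x$ in $H(A)$ is $H_x=\Homeo(A^\circ)$. Call a relatively clopen set $D\subset A^\circ$ \emph{large} if it contains copies of each compact open subset of $A^\circ$ outside any given compact set. By Lemma \ref{lem:absorb}, $A^\circ$ is large.

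Write $A^\circ$ as a disjoint union of compact open sets. Choosing copies of these that tend to $x$, we see that every large $D$ contains $\N\times A^\circ$ as a relatively clopen subset. Hence $D\cong D\sqcup A^\circ$ and $A^\circ\cong\N\times A^\circ$. The latter gives $A^\circ\cong A^\circ\sqcup D$. So all large sets are homeomorphic. Call a large subset of $D$ a \emph{moiety} of $D$ if its complement in $D$ is large. Then $H(D)$ is transitive on the moieties of $D$.

Partition $A^\circ$ into large sets $D_{n,k}$, for $n\in\N$ and $k\in\Z$. Let $s_n$ shift $D_{n,k}$ to $D_{n,k+1}$ for all $k$ and fix everything else. Fix a length function $\ell$ on $H(A)$. Given $g_n\in H(D_{n,0})$ for all $n$, let $p$ act as $s_n^kg_ns_n^{-k}$ on $D_{n,k}$ for $k\ge0$, and trivially elsewhere. Then $g_n=[p,s_n]$, so $\ell(g_n)\le2\ell(p)+2\ell(s_n)$. We therefore cannot have $\ell(g_n)>n+2\ell(s_n)$ for every $n$. Thus some $H(D_{n,0})$ is bounded, and by conjugacy $H(D)$ is bounded for each moiety $D$ of $A^\circ$.

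Partition $A^\circ$ into large sets $D_1,D_2,D_3$, and put $H_{ij}=H(D_i\cup D_j)$. Let $g\in H_x$. Choosing compact pieces alternately, find large sets $D\subset D_1$ and $D'\subset D_3$ with $gD\cap D'=\emptyset$. Some $f_1\in H_{23}$ carries $gD\sm D_1$ into $D_2$ and leaves a large part of $D_2$ uncovered. Then $f_1gD$ is a moiety of $D_1\cup D_2$, so $f_2f_1g$ fixes $D$ pointwise for some $f_2\in H_{12}$. An element of $H_{12}$ taking $D$ to $D_1$ conjugates $f_2f_1g$ into $H_{23}$. Hence $H_x$ is bounded.

Any two points of the orbit of $x$, other than $x$, are exchanged by an element of $H_x$. So $H(A)$ is a union of at most two double cosets of $H_x$, and it is bounded.

For the second assertion, identify the measures in question with arbitrary $\Z$-valued measures on the compact open subsets of $A^\circ\cap\El$. Each is a sum of two measures supported in moieties. If an invariant length function $|\cdot|$ were unbounded, there would be measures $\nu_n$ supported in $D_{n,0}$ with $|\nu_n|\to\infty$. But $\mu=\sum_n\sum_{k\ge0}s_n^k\nu_n$ satisfies $\nu_n=\mu-s_n\mu$, so $|\nu_n|\le2|\mu|$.
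\end{proof}

\subsection{Orbits Crossing a Partition}
Let $H_0\le H$ be a subgroup of finite index that is the common stabilizer of finitely many closed sets. It is open, so it is CB if $H$ is. For a clopen set $U$, let $\Omega(U)$ be the union of the $H_0$-orbits meeting both $U$ and $E\sm U$. This is an open set.

\begin{LEM}\label{lem:cross}
Suppose $H$ is CB. Then $\Omega(U)=H_0B$ for some compact open set $B$. If an $H_0$-orbit $O$ is closed and discrete in $\Omega(U)$, then $O\cap U$ or $O\sm U$ is finite.
\end{LEM}
\begin{proof}
The group $H_0$ is generated by the stabilizer of $U$ and finitely many elements $f_i$. Put $B=\bigcup_i(f_iU\triangle U)$. Induction on word length gives $gU\triangle U\subset H_0B$ for all $g\in H_0$, which proves the first claim.

The number $|O\cap(gU\triangle U)|$ is finite, and it defines a locally bounded length function on $H_0$. If $O\cap U$ and $O\sm U$ were both infinite, exchanging small neighborhoods of many points of $O$ would show that this function is unbounded.
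\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}(1)]
Suppose $E=A\sqcup S$, where $A$ has a top $x$ and $S$ is a finite set of isolated points of $E\sm\El$. Then $x\in\El$. If $A$ contains an isolated point outside $\El$, then $E\cong A$ by Lemma \ref{lem:absorb}, and we may take $S=\emptyset$. Otherwise $H(A)$ has finite index in $H$. In both cases Proposition \ref{prop:ss} shows that $H$ is SB and that (F$^*$) holds. By Lemma \ref{lem:absorb}, (W) holds with $Z=S\cup\{x\}$ and $n=1$. So $\Map(\G)$ is SB by Theorem \ref{thm:B}.

Now suppose that $E$ is countable and $\Map(\G)$ is CB. We claim that any two disjoint closed $H_0$-invariant sets are separated by a clopen $H_0$-invariant set. For a clopen set $U$ separating them, Lemma \ref{lem:cross} shows that a nonempty $\Omega(U)$ has a largest Cantor--Bendixson rank, attained on finitely many orbits. Suppose $\Omega(U)$ is always nonempty, and choose $U$ to minimize first this rank and then the number of such orbits.

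Such an orbit $O$ is closed and discrete in $\Omega(U)$, so we may assume by symmetry that $O\cap U$ is finite. Remove from $U$ a compact open neighborhood of $O\cap U$ contained in $\Omega(U)$. The new set $U'$ still separates the two closed sets, since they miss $\Omega(U)$. But $\Omega(U')\subset\Omega(U)\sm O$, contrary to minimality. This proves the claim.

Every nonempty closed invariant set contains a finite $H$-orbit, among its points of largest rank. Fix $x\in\El$ with finite orbit. Suppose $y\ne x$ also has finite orbit, and let $H_0$ be the stabilizer of $x$ and $y$. If $y\in\El$, separating $x$ from $y$ contradicts (F). So $y\notin\El$. Separating $y$ from $\El$ and taking the finitely many $H$-translates gives an $H$-invariant clopen neighborhood of $y$ that misses $\El$. By (W) it is finite, so $y$ is isolated.

The isolated points of $E\sm\El$ form a single orbit. Delete this orbit if it is finite, and call the result $A$. Then $x$ is the only point of $A$ with finite orbit. Hence $x$ is fixed and lies in the closure of every orbit in $A$.

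Every compact open set $B\subset A\sm\{x\}$ has a copy in every punctured neighborhood of $x$. To see this, induct on the largest rank in $B$. First move small neighborhoods of the finitely many points of that rank close to $x$, disjointly. Then apply the induction hypothesis to the rest of $B$, in a smaller neighborhood of $x$. So any clopen neighborhood $U\subset A$ of $x$ contains a sequence of disjoint copies of $A\sm U$ converging to $x$. Shifting along it gives $U\cong A$. Thus $A$ is self-similar.
\end{proof}

\subsection{Stable End Spaces}

\begin{LEM}[Transfer]\label{lem:transfer}
Let $E=A_1\sqcup\dots\sqcup A_r$ be a clopen partition, let $M_i\subset A_i$ be closed, and let $H_0$ be the common stabilizer of the $M_i$. Suppose that
\begin{enumerate}[(i)]
\item for each compact open $Y\subset A_i\sm M_i$, there is a homeomorphism $A_i\sm Y\to A_i$ preserving $M_i$;
\item each $\Omega(A_I)$ is the union of the $H_0$-translates of finitely many doubling sets.
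\end{enumerate}
If a length function $\ell$ on $H_0$ is bounded on each $H_0(A_i)=H_0\cap H(A_i)$, then it is bounded.
\end{LEM}
\begin{proof}
Let $\cD$ be the finite family of all the doubling sets in (ii), and let $P=(A_1,\dots,A_r)$. Say that $B\in\cD$ \emph{links} $i\ne j$ if it has copies in both $A_i\sm M_i$ and $A_j\sm M_j$. In that case, a \emph{move} on a partition $gP$, with $g\in H_0$, transfers from the $i$th piece to the $j$th a compact open set $Y\subset gA_i\sm M_i$ that has a copy in $B$.

We claim that the result of a move is $gfP$, where $f\in H_0$ has uniformly bounded length. We may assume $g=1$. Fix a copy $B'\subset A_j\sm M_j$ of $B$. Since $B\sqcup B\cong B$, we have $A_i\cup B'\cong A_i$ by a homeomorphism fixing $M_i$. Also $A_j\sm B'\cong A_j$ by (i). So $H_0(A_i\cup B')$ is conjugate to $H_0(A_i)$ in $H_0$, and it is bounded. By (i) and Lemma \ref{lem:absorb}, this subgroup contains an element $f$ with $fA_i=A_i\sm Y$ and $fB'=B'\cup Y$. There are only finitely many triples $(i,j,B)$, so the claim follows.

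Now let $g\in H_0$. To pass from $P$ to $gP$, we must transfer $Y_{ij}=A_i\cap gA_j$ from the $i$th piece to the $j$th, for all $i\ne j$. These sets miss every $M_k$. Fix $y\in Y_{ij}$. Let $I$ be the set of indices reachable from $i$ by links $B$ that contain a copy of a neighborhood of $y$.

If $j\notin I$, then $y\in\Omega(A_I)$, so $y$ lies in a translate of some $B\in\cD$ with $B\subset\Omega(A_I)$. The orbit of a top of $B$ meets both $A_I$ and its complement, outside the sets $M_k$. So $B$ links an index in $I$ to one outside $I$, which is impossible. Hence a neighborhood of $y$ can be moved from $i$ to $j$ along a route of fewer than $r$ links.

Partition $Y_{ij}$ into finitely many such clopen sets, and merge those with the same route. Since the links are doubling, each merged set still has a copy in every link of its route. The number of possible routes does not depend on $g$. So $gP$ is reached from $P$ in a bounded number of moves. The stabilizer of $P$ in $H_0$ is the bounded group $\prod_iH_0(A_i)$, and therefore $\ell$ is bounded.
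\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}(2)]
The partition in the statement exists: cover $E$ by finitely many self-similar neighborhoods, and shrink them to be disjoint while keeping their tops. Let $M_i$ be the closed set of tops of $A_i$.

Suppose a point of $M_i$ has a translate $y\in A_j$ with $j\ne i$. If $A_j$ had a top other than $y$, then $A_j\sqcup A_i\cong A_j$ by Lemma \ref{lem:absorb}, contrary to the minimality of $r$. So $M_j=\{y\}$, and by symmetry $M_i$ is a single point too. Thus $H$ permutes the $M_i$, and their common stabilizer $H_0$ has finite index. Outside $\bigcup_iM_i$, the orbits of $H$ and $H_0$ agree, as one sees by exchanging small neighborhoods. Hence $\Omega_I=\Omega(A_I)$. By Lemma \ref{lem:absorb}, an orbit meeting $A_i\sm M_i$ meets it in an infinite set.

\emph{Suppose $\Map(\G)$ is CB.} By Lemma \ref{lem:cross} and stability, $\Omega_I$ is the union of the translates of finitely many self-similar sets $B_1,\dots,B_m$. Take $m$ minimal, and suppose $B_1$ has a unique top $y$, with orbit $O$. Then $O\cap B_1=\{y\}$. Also $O$ misses the other $B_k$, since otherwise $B_1$ would be redundant. So $O$ is closed and discrete in $\Omega_I$. It is infinite on both sides of $A_I$, contradicting Lemma \ref{lem:cross}. This proves (a).

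If (b) failed, then $A_I\cap\El$ would be $H_0$-invariant, contradicting (F). For (c), condition (W) with $U=A_I$ shows that $E\sm HA_I$ is finite. The set $HA_I$ differs from $H_0A_I=A_I\cup\Omega_I$ in finitely many tops.

\emph{Suppose (a), (b) and (c) hold.} We check the conditions of Theorem \ref{thm:B}. Lemma \ref{lem:absorb} gives hypothesis (i) of Lemma \ref{lem:transfer}, and (a) is hypothesis (ii). With Proposition \ref{prop:ss}, this shows that $H$ is SB.

An invariant length function on $\cM$ is bounded on the measures supported in a single $A_i$, by Proposition \ref{prop:ss}. Suppose $y\in A_i$ and $y'\in A_j$ are points of $\El$ in the same orbit that are not tops. Exchanging $y'$ with another point of this orbit in $A_i$ shows that the multiples of $\delta_y-\delta_{y'}$ form a bounded set. By (b), such pairs connect all the pieces $A_i$ that meet $\El$. So every measure is a sum of fewer than $2r$ bounded terms, and (F$^*$) holds.

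Finally, let $I$ index the pieces that meet $\El$. For $i\in I$ choose a top $x_i$ of $A_i$; it lies in $\El$. Let $Z$ consist of the $x_i$ and the finite set $E\sm(A_I\cup\Omega_I)$. Let $Y\subset E\sm Z$ be compact and open. By (a), $Y\sm A_I$ is a union of a bounded number of clopen sets, each with a copy in some $A_i\sm\{x_i\}$, $i\in I$. The same is true of $Y\cap A_I$. By Lemma \ref{lem:absorb}, each of these sets can be exchanged with a copy inside any given neighborhood of $\El$. This proves (W).
\end{proof}

\subsection{A Group That Is CB but Not SB}

\begin{proof}[Proof of Theorem \ref{thm:E}(3)]
Let $C_0$ be the Cantor set. Let $O_1$ be a point, and let $O_k$ be the ordinal space $\omega^{k-1}+1$ for $k\ge2$. For $k\ge1$, let $C_k$ be the compact space obtained by placing a copy of $O_k$ at each vertex of the rooted binary tree and adjoining the boundary of the tree. Every $C_k$ is doubling.

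For $n\ge1$, let $X_n^+$ and $X_n^-$ be two copies of the one-point compactification of $\N\times(C_0\sqcup\dots\sqcup C_n)$. They are self-similar, with tops $z_n^\pm$. Let $E=\El$ be the one-point compactification of $\bigsqcup_{n}(X_n^+\sqcup X_n^-)$, with added point $z$. This pair is realized by a graph $\G$ \cite[Section 2]{AB}.

The set $E_*=\{z\}\cup\{z_n^\pm:n\ge1\}$ consists of the points at which both isolated points and open Cantor sets accumulate. Within $E_*$, the points $z_n^\pm$ are those whose small neighborhoods contain copies of $O_n$ but not of $O_{n+1}$. So $H$ fixes $z$ and preserves each pair $\{z_n^+,z_n^-\}$. The pairs can be swapped independently, so $H$ maps onto $\prod_n\Z/2\Z$. This vector space has a countably infinite quotient, which carries an unbounded length function. Hence $\Map(\G)$ is not SB.

Let $\ell$ be a locally bounded length function on $H$. For large $m$ it is bounded on $H(E_m)$, where $E_m=E\sm\bigcup_{n\le m}X_n^\pm$. It is bounded on each $H(X_n^\pm)$ by Proposition \ref{prop:ss}. Apply Lemma \ref{lem:transfer} to the partition into $E_m$ and the sets $X_n^\pm$ with $n\le m$, taking the $M_i$ to be the intersections of the pieces with $E_*$. The group $H_0$ has finite index.

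Hypothesis (i) follows from Lemma \ref{lem:absorb}, since a compact set missing $E_*$ meets only finitely many $X_n^\pm$. For (ii), we may assume that $A_I$ is nonempty and does not contain $E_m$. If $n$ is the largest index occurring in $A_I$, then $\Omega(A_I)$ is the union of the translates of copies of $C_0,\dots,C_n$. So $\ell$ is bounded, and $H$ is CB.

Condition (W) is trivial because $E=\El$. If (F) failed, some nonempty clopen set $B$ with $z\notin B$ would have finite orbit, and $HB$ would be a closed invariant set missing $z$. But $B$ contains a point outside $E_*$, and the orbit of every such point accumulates at $z$. So (F) holds, and $\Map(\G)$ is CB by Theorem \ref{thm:A}.
\end{proof}

\end{document}
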